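\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\one{\mathbf{1}}
\newcommand\Ab{\mathcal{A}}
\newcommand\HH{\mathcal{H}}
\newcommand\DB{\underline{\Omega}}
\newcommand\git{/\!\!/}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\gr{gr}

\begin{document}

\title{On negative $K$-groups of higher rational singularities,\\ intersection motives, and their weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burke, Popa, and Shen have conjectured that the negative $K$-groups of an $n$-dimensional complex variety $X$ with $m$-rational singularities are torsion in degrees $\le 2m+1-n$, and that the next group is rationally a weight factor of $H^n(X,\Q)$. We prove the vanishing conjecture, for all $n$ and $m$, whenever $X$ locally has a resolution whose fibres have motives of abelian type. The variety need not be projective, and nothing is assumed about the motives of $X$ or of its singular strata. If the fibres have mixed Tate motives, we also prove the corresponding conjecture on cdh-motivic cohomology, as well as the formula for the next group (unless this group is $K_{-1}$). This applies to all reductive quotient singularities, to all singularities that have a symplectic resolution, and to the singularities of spherical and Schubert varieties. For arbitrary singularities the conjectures remain open.

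Our main tool is a lower bound for the Chow weights of a relative motive in terms of the Hodge numbers and the supports of its stalks.
\end{abstract}

\tableofcontents

\section*{Introduction}

Weibel's conjecture, proved for complex varieties in \cite{CHSW}, says that $K_{-i}(X)=0$ for $i>n=\dim X$. In \cite{BPS} A.~Burke, M.~Popa, and W.~Shen predicted that, up to torsion, two more groups disappear at each level of the hierarchy of higher rational singularities. Let $X$ be normal and satisfy the duality condition $D_m$ for some $0\le m\le (n-2)/2$. This condition is recalled in \S\ref{shodge}; it holds for $m$-rational singularities. Their Conjectures C and G(iii) consist of the following assertions on homotopy $K$-theory and cdh-motivic cohomology.\footnote{Assertion (M) is formulated in ibid. for projective varieties only.}
\begin{itemize}
\item[(V)] $KH_{-i}(X)_\Q=0$ for all $i\ge n-2m-1$.
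\item[(F)] $KH_{2m+2-n}(X)_\Q\cong \gr^W_{2m+2}H^n(X,\Q)$ if $n\ge 2m+3$.
\item[(M)] $H^k_{cdh}(X,\Q(j))=0$ if $k>2j$ and $\min(j,n-k+j)\le m$.
\end{itemize}
Their Conjecture E is the version of (V) and (F) for ordinary $K$-theory.

For projective $X$, the case $m=0$ of (V) is proved in \cite{BPS}. For isolated singularities of klt type, so are the case $m=0$ of (F) and the case $m=1$, $i\ge n-2$ of (V). For arbitrary $m$ the conjectures on $KH$ and $K$ are verified there for finite quotient singularities, toric varieties, cones over smooth varieties, and some varieties with short hyperresolutions. In general they are deduced from a strong form of the Bloch--Beilinson conjectures. The difficulty is that negative $K$-groups are assembled from the higher Chow groups of all the terms of a hyperresolution. Even if the singularities are locally very simple, these terms may be arbitrary smooth varieties.

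In the present paper we show that it is enough to control the \emph{fibres} of a resolution. Say that $X$ has singularities of abelian (resp. Tate) type if, \'etale locally, it is the image of a proper morphism whose source has finite quotient singularities and whose fibres have motives of abelian type (resp. mixed Tate motives). We prove (V) for singularities of abelian type in Theorem \ref{tvan}. For singularities of Tate type we prove (M), and also (F) for $n\ge 2m+4$, in Theorem \ref{ttate}. The statements for ordinary $K$-theory are given in Corollary \ref{ck}. Singularities of Tate type include those of all GIT quotients of smooth varieties, of all birational contractions of projective hyperk\"ahler manifolds, and of all spherical and Schubert varieties. We do not prove the conjectures for arbitrary singularities, and in the case $n=2m+3$ of (F) we only obtain a surjection; see Remark \ref{rlim}.

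We use the observation of M.~Bondarko and A.~Luzgarev \cite[Theorem 2.2.1]{BL} that negative homotopy $K$-groups vanish in the range prescribed by a lower bound for the Chow weights of the unit motive $\one_X$. They proved that $-n$ is always such a bound. To improve it we compare $\one_X$ with an intersection motive, which has weight zero. Intersection motives were constructed under general conjectures in \cite{CH}, for semismall resolutions in \cite{dCM}, and for motives of abelian type along suitable stratifications by J.~Wildeshaus \cite{W17}. Our construction uses intersection forms and nilpotence as these papers do, but it needs no condition on the strata. The main new step is Theorem \ref{tbound}. It bounds the weights of a motive from below in terms of its stalks, although lower bounds are ordinarily tested on costalks, which need not be of abelian type in our setting.

The paper is organized as follows. In \S\ref{sprel} we collect the facts on weights and Hodge modules that we need. In \S\ref{spoint} we construct intersection motives and prove the weight bound. In \S\ref{sk} we apply it to $K$-groups and motivic cohomology. In \S\ref{sex} we verify our hypotheses for several classes of singularities.

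\section{Preliminaries: relative motives, motives of abelian type, and Hodge modules}\label{sprel}

The material of this section is essentially known. In \S\ref{snot} we fix the notation and recall Chow weight structures. In \S\ref{sab} we treat motives of abelian type over $\CC$. In \S\ref{shodge} we translate $D_m$ into a condition on stalks.

\subsection{Notation, and a reminder on weights}\label{snot}

A variety is a reduced separated scheme of finite type over $\CC$. Points are closed unless we say otherwise. We write $DM(X)$ for the category of constructible Beilinson motives over $X$ \cite{CD}. It is $\Q$-linear, and it comes with the six operations and a duality $\DD$. We put $M\langle j\rangle=M(j)[2j]$ and call these objects the \emph{twists} of $M$. The \emph{stalk} of $M$ at a point $x$ is $M_x=i_x^*M\in DM(\CC)$. For $a\colon Y\to \operatorname{Spec}\CC$ we put $h(Y)=a_*\one_Y$. If $g$ is finite, \'etale, and surjective, then the trace makes $M$ a retract of $g_*g^*M$.

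By \cite{Tub} there are realization functors $M\mapsto M^H$ from $DM(X)$ to the bounded derived category of mixed Hodge modules \cite{Sai}, commuting with the six operations. For $M\in DM(\CC)$ we denote the resulting polarizable mixed Hodge structures by $H^b(M)$, and their sum by $H^*(M)$.

\begin{pr}\label{pw}
The categories $DM(X)$ carry bounded weight structures with the following properties.
\begin{enumerate}
\item\label{w1} The classes of objects of weights $\ge w$ and of weights $\le w$ are stable under extensions, retracts, and twists. The shift $[1]$ raises weights by $1$. There are no non-zero morphisms from objects of weights $\le 0$ to objects of weights $\ge 1$.
\item\label{w2} The functors $f_*$ and $f^!$ preserve lower bounds for weights, and $f^*$ and $f_!$ preserve upper bounds. The object $\one_X$ has weights $\le 0$. The objects of weight $0$ are the retracts of sums of twists of $p_*\one_Y$, where $Y$ is smooth and $p\colon Y\to X$ is proper. In particular, their realizations are pure of weight $0$.
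\item\label{w3} If $u\colon U\to X$ is an \'etale cover and $u^*M$ has weights $\ge w$, then so does $M$.
\item\label{w4} Let $Y$ be connected of dimension $d$, with finite quotient singularities. Then $\one_Y$ has weight $0$, and $\DD\one_Y\cong\one_Y\langle d\rangle$.
\item\label{w5} We have $H^k_{cdh}(X,\Q(j))=\Hom(\one_X,\one_X(j)[k])$ and
\[KH_{-i}(X)_\Q\cong\bigoplus\nolimits_j H^{2j+i}_{cdh}(X,\Q(j)).\]
If $\one_X$ has weights $\ge -r$, then $KH_{-i}(X)_\Q=0$ for $i>r$.
\end{enumerate}
\end{pr}

\begin{proof}
For \ref{w1} and \ref{w2} see \cite{Heb} and \cite{B14}.

\ref{w3}. Choose a stratification of $X$ such that for each stratum $t\colon T\to X$ the morphism $g\colon u^{-1}(T)\to T$ is finite. Then $M$ is a successive extension of the objects $t_*t^!M$. Each $t^!M$ is a retract of $g_*t'^!u^*M$, where $t'$ is the embedding of $u^{-1}(T)$ into $U$.

\ref{w4}. \'Etale locally $Y$ is a quotient $q\colon Y'\to Y'/G$ with $Y'$ smooth and $G$ finite, and then $\one_Y=(q_*\one_{Y'})^G$. This gives the weight, by \ref{w3}. The fundamental class $\one_Y\langle d\rangle\to\DD\one_Y$ is invertible, since locally it is, up to a non-zero scalar, the $G$-invariant part of the direct image of the one for $Y'$.

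\ref{w5}. For the two identifications see \cite{CD15}, \cite{Cis}, and \cite[Corollary 14.2.17]{CD}. The last assertion follows from \ref{w1}; it is the rational form of one implication in \cite[Theorem 2.2.1]{BL}.
\end{proof}

\subsection{On motives of abelian type}\label{sab}

Let $\Ab\subset DM(\CC)$ consist of the retracts of finite sums of twists of the motives $h(C^l)$, where $C$ is a smooth connected projective curve of genus at least $2$. It contains the motives of all products of smooth projective curves and of all abelian varieties. We call an object of $DM(\CC)$ \emph{abelian} if it lies in the thick subcategory generated by $\Ab$, and \emph{Tate} if it lies in the one generated by the twists of $\one$. The weight structure restricts to both subcategories. The hearts are $\Ab$ and the category of finite sums of twists of $\one$, respectively \cite[\S\S4.3, 5.2]{B10}.

We will use two classical facts.
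\begin{itemize}
\item[(N)] An endomorphism in $\Ab$ that is zero on $H^*$ is nilpotent \cite{K05}.
\item[(S)] The quotient of $\Ab$ by homological equivalence is abelian semisimple, and it contains the K\"unneth projectors \cite{Kle,Jan}.
\end{itemize}
The next statement is a form of the results of \cite{W18}.

\begin{pr}\label{pab}
Let $M$ and $M'$ be abelian objects of $DM(\CC)$.
\begin{enumerate}
\item\label{a1} There is a finite tower for $M$ whose factors are $N_w[w]$, with $N_w\in\Ab$ and $w$ increasing, and which induces on each $H^b(M)$ the filtration by the subspaces $W_{b+w}H^b(M)$, with $H^b(N_w[w])=\gr^W_{b+w}H^b(M)$. Each $N_w$ is a sum of objects having cohomology in a single degree. If $M$ is Tate, then so are all $N_w$.
\item\label{a2} An endomorphism of $M$ that is zero on $H^*(M)$ is nilpotent.
\item\label{a3} Assume that $H^b(M)$ has weights $\ge b$ and $H^b(M')$ has weights $\le b$ for all $b$. If $\varphi\colon M\to M'$ is non-zero on $H^*$, then there is $\psi\colon M'\to M$ such that the (ordinary) trace of $\psi\varphi$ on $H^*(M)$ is non-zero.
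\end{enumerate}
\end{pr}

\begin{proof}
\ref{a1}. Let $M$ have weights in $[w,w']$. We use induction on $w'-w$, and may assume $w<w'$. Among the distinguished triangles
\begin{equation}\label{emin}
N[w]\to M\to M_1
\end{equation}
with $N\in\Ab$ and $M_1$ of weights in $[w+1,w']$, choose one with $\dim H^*(N)$ minimal. We claim that $H^*(N[w])\to H^*(M)$ is injective.

Take $N'[w+1]\to M_1$ with $N'\in\Ab$ and with cone of weights $\ge w+2$. The boundary of (\ref{emin}) gives $\delta\colon N'\to N$. Since morphisms of mixed Hodge structures are strict, the kernel in question is the image of $H^*(\delta)$. Suppose that it is non-zero. By (S) there is $u\colon N\to N'$ such that $\delta u$ acts on $H^*(N)$ as a non-zero projector. By (N) some polynomial in $\delta u$ without constant term is an idempotent $e$ with the same action. As $e$ factors through $\delta$, the morphism $eN[w]\to M$ vanishes. So the cone of $(1-e)N[w]\to M$ is a retract of $M_1$, contrary to minimality.

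The claim follows, and we apply the inductive assumption to $M_1$. The K\"unneth projectors of $N_w$ lift by (N). For Tate objects one argues inside the subcategory of Tate objects.

\ref{a2}. The endomorphism extends to the triangle (\ref{emin}), since $\Hom(N[w],M_1)=0$. The extension is zero on the subspace $H^*(N[w])$ and on the quotient $H^*(M_1)$. By (N) and induction, some power of it vanishes on both $N[w]$ and $M_1$. The square of this power vanishes on $M$.

\ref{a3}. By (N), the towers of $M$ and $M'$ have zero factors for $w<0$ and for $w>0$, respectively. So we obtain morphisms $N_0\to M$ and $M'\to N_0'$. By strictness the composite $\varphi_0\colon N_0\to N'_0$ is non-zero on $H^*$. Choose $u\colon N_0'\to N_0$ such that $u\varphi_0$ acts as a non-zero projector, and let $\psi$ be the composite $M'\to N_0'\to N_0\to M$.
\end{proof}

\subsection{The condition $D_m$ and the Hodge numbers of stalks}\label{shodge}

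Let $X$ be normal and connected of dimension $n$, and let $\DB^p_X$ be its Du Bois complexes. The condition $D_m$ says that the duality morphisms $\DB^p_X\to R\mathcal{H}om(\DB_X^{n-p},\omega_X^\bullet)[-n]$ are invertible for $p\le m$. One calls $X$ \emph{pre-$m$-Du Bois} if $\HH^q\DB_X^p=0$ for $q>0$ and $p\le m$. The two conditions together are equivalent to $X$ being \emph{pre-$m$-rational}; see the preliminaries of \cite{BPS}.

We say that a mixed Hodge structure has \emph{coniveau $\ge k$} if its Hodge numbers $h^{p,q}$ vanish for $p<k$. By symmetry they also vanish for $q<k$, so all its weights are at least $2k$. For a polarizable variation of pure Hodge structures $L$ on a dense open subset of an irreducible variety $T$, we normalize $IC_T(L)$ so that it is generically $L$ placed in degree $0$. We put $IC_X=IC_X(\Q)$.

\begin{pr}\label{phodge}
\begin{enumerate}
\item\label{h1} If the fibres of $L$ have coniveau $\ge k$, then so does the cohomology of every stalk of $IC_T(L)$.
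\item\label{h2} If $X$ satisfies $D_m$, then the cohomology of every stalk of the cone of $\Q_X\to IC_X$ has coniveau $\ge m+1$.
\end{enumerate}
\end{pr}

\begin{proof}
We use right $\mathcal D$-modules. Consider the following property of a complex $K$ of mixed Hodge modules: $F_{k-1}$ vanishes on all the cohomology modules of $\DD K$. Over a point it means coniveau $\ge k$.

This property is preserved by $i^*$ when $i$ is the embedding of the zero set of a function. Indeed, $\DD i^*=i^!\DD$, and for a module $\mathcal M$ the complex $i^!\mathcal M$ is represented by $\operatorname{Var}\colon\phi_1\mathcal M\to\psi_1\mathcal M(-1)$ \cite[2.24]{Sai}. Both terms are subquotients of the graph embedding of $\mathcal M$, and they carry the induced filtration without a shift. By iteration, the property passes to stalks.

For $K=IC_T(L)$ it holds generically. Hence it holds everywhere, because the module underlying $\DD K$ has no non-zero sections supported on a proper closed subset. This proves \ref{h1}.

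Now let $K$ be the cone in \ref{h2}. By \cite{PP} and \cite{DOR}, the condition $D_m$ is equivalent to $\gr^F_{-p}DR(K)=0$ for all $p\le m$. By duality this means $\gr^F_pDR(\DD K)=0$ for $p\le m$, which is our property for $k=m+1$.
\end{proof}

\section{Motives with abelian stalks: intersection motives and a bound for their weights}\label{spoint}

We call $M\in DM(X)$ \emph{pointwise abelian} (resp. \emph{pointwise Tate}) if all its stalks are so. In \S\ref{sspread} we explain how to pass from a stalk to a dense open subset. In \S\ref{sic} we construct intersection motives. In \S\ref{sbound} we use them to prove the weight bound by induction on dimension.

\subsection{Spreading out from a very general point}\label{sspread}

\begin{lem}\label{lspread}
\begin{enumerate}
\item\label{s1} Fix finitely many objects and morphisms of $DM(Z)$, where $Z$ is irreducible, and let $z\in Z$ be very general. Then any finite collection of smooth projective varieties, motives, morphisms, distinguished triangles, and identities over $\CC$ that involves the stalks of these data at $z$ extends to a connected \'etale neighbourhood of $z$, compatibly with the given data.
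\item\label{s2} Let $M\in DM(X)$ be pointwise abelian. An endomorphism of $M$ with zero Betti realization is nilpotent. Consequently, every endomorphism of $M$ generates a finite-dimensional $\Q$-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{s1}. We use the continuity of $DM$ \cite[\S\S4.3, 14.3]{CD}. The given data come from a variety $Z_0$ over a countable algebraically closed field $k_0\subset\CC$. A very general $z$ maps to the generic point of $Z_0$. This presents $\operatorname{Spec}\CC$ as a cofiltered limit of smooth affine $Z_0$-schemes, and the collection descends to one of them, say $T_0$. The variety $T_0\otimes_{k_0}\CC$ is smooth over $Z$ and has a tautological point above $z$. It remains to choose a locally closed subvariety through this point that is \'etale over $Z$.

\ref{s2}. Let $f$ be the endomorphism. By Proposition \ref{pab}(\ref{a2}) and assertion \ref{s1}, some power $f^a$ vanishes on a non-empty \'etale $X$-scheme. After shrinking, this scheme is a finite cover of an open subset $S\subset X$, so $f^a$ vanishes on $S$. Hence $f^a$ factors through $M\to i_*i^*M$, where $i$ is the embedding of $X\setminus S$. By noetherian induction $i^*f^b=0$ for some $b$, and then $f^{a+b}=0$. The consequence holds because the endomorphism algebra of a constructible complex is finite-dimensional.
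\end{proof}

\subsection{On intersection motives}\label{sic}

\begin{pr}\label{pic}
Let $X$ be irreducible, and let $P\in DM(X)$ be of weight $0$. Assume that $P$ and $\DD P$ are pointwise abelian. Let $e$ be an idempotent endomorphism of the restriction of $P$ to a dense open subset.

Then $P$ has an idempotent endomorphism that generically equals $e$, and whose image $I$ satisfies $I^H\cong\bigoplus_b IC_X(L^b)[-b]$. Here $L^b$ are the generic cohomology sheaves of the image of $e$.
\end{pr}

\begin{proof}
For complementary open and closed embeddings $j$ and $i$, every endomorphism of $j^*P$ extends to $P$. Indeed, the obstruction lies in $\Hom(i^*P,i^!P[1])$, which is zero by Proposition \ref{pw}(\ref{w1},\ref{w2}). So $e$ extends to some $\varepsilon$. The algebra $\Q[\varepsilon]$ is finite-dimensional by Lemma \ref{lspread}(\ref{s2}); hence it contains an idempotent extending $e$.

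Among the idempotents that generically equal $e$, choose one whose image $I$ has perverse cohomology of minimal total length. Then every generically zero endomorphism of $I$ is nilpotent. For otherwise some polynomial in it without constant term would be a non-zero idempotent that is generically zero. Its image would have non-zero realization by Lemma \ref{lspread}(\ref{s2}), and could be removed from $I$.

The complex $I^H$ is pure, so it is a sum of shifted intersection complexes. Suppose that one of them has support $Z\ne X$. We will construct a generically zero endomorphism of $I$ that is not nilpotent. Since endomorphisms extend, we may replace $X$ by any open subset meeting $Z$. So let $i\colon Z\to X$ be the embedding, and assume that $Z$ is smooth and that the realizations of $i^!I$ and $i^*I$ have locally constant cohomology. The canonical morphism $\varphi\colon i^!I\to i^*I$ is non-zero on the cohomology of every stalk, since it is invertible on the summand supported on $Z$.

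Let $z\in Z$ be very general. The stalk $(i^*I)_z$ is abelian. So is $(i^!I)_z$. Indeed, by Lemma \ref{lspread}(\ref{s1}), on an \'etale neighbourhood of $z$ the object $i^*\DD I$ lies in the thick subcategory generated by twists of the motives of fibre powers of a smooth projective curve. This subcategory is stable under $\DD$, and $i^!I=\DD i^*\DD I$.

Since $I^H$ is pure of weight $0$ and the cohomology sheaves are locally constant, $H^b((i^!I)_z)$ has weights $\ge b$ and $H^b((i^*I)_z)$ has weights $\le b$. So Proposition \ref{pab}(\ref{a3}) gives $\psi_z$ such that $\psi_z\varphi_z$ has trace $\tau\ne0$. Extend $\psi_z$ to a connected \'etale neighbourhood $Z'$ of $z$. The trace then equals $\tau$ at every point of $Z'$. After shrinking, $Z'\to Z$ is finite of some degree $\nu>0$. Taking the transfer, we obtain $\psi\colon i^*I\to i^!I$ such that $\psi\varphi$ has trace $\nu\tau$ on stalks.

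The composite $I\to i_*i^*I\xrightarrow{\psi} i_*i^!I\to I$ vanishes outside $Z$. Its restriction to $Z$ is $\varphi\psi$, which is not nilpotent. This contradiction shows that all the summands of $I^H$ have support $X$.
\end{proof}

\begin{rema}\label{ric}
Let $\pi\colon Y\to X$ be proper, where $Y$ has finite quotient singularities and all $h(\pi^{-1}(x))$ are abelian. Then the proposition applies to every finite sum of twists of $\pi_*\one_Y$. This follows from proper base change and Proposition \ref{pw}(\ref{w2},\ref{w4}).
\end{rema}

\subsection{Bounding weights from below by means of stalks}\label{sbound}

We first show that Remark \ref{ric} can be applied to any family of motives from $\Ab$, after an alteration of the base.

\begin{lem}\label{lmodel}
Let $Z$ be irreducible, let $S'\to Z$ be \'etale with $S'$ connected and non-empty, and let $\mathcal C\to S'$ be a smooth projective curve with connected fibres of genus at least $2$. Fix $l\ge 0$.

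Then there are an alteration $T\to Z$ that generically factors through $S'$, and a proper morphism $\pi\colon Y\to T$ with $Y$ smooth, such that $\pi$ is generically the pullback of the fibre power $\mathcal C^l$ and all $h(\pi^{-1}(x))$ are abelian.
\end{lem}

\begin{proof}
By \cite[Theorem 5.8]{dJ} and resolution of singularities, we can choose a smooth $T$ over which $\mathcal C$ extends to a semistable curve $\overline{\mathcal C}$, smooth outside a normal crossing divisor. For the divisorial log structures, $\overline{\mathcal C}\to T$ is log smooth and saturated. So the fibre power $\overline{\mathcal C}{}^l$ is log regular. By \cite{Niz} it has a resolution $Y$ that is a log blow-up.

A fibre $\overline{\mathcal C}{}^l_x$ is a finite disjoint union of products whose factors are nodes or components of the smooth locus of $\overline{\mathcal C}_x$. On each product the characteristic sheaf of monoids is constant. Its preimage in $Y$ is therefore a finite disjoint union of torsors under split tori over it. Such torsors have abelian motives with compact support, and the localization triangles give the result.
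\end{proof}

\begin{theo}\label{tbound}
Let $M\in DM(X)$ be pointwise abelian, and let $k,s\in\mathbb Z$. Assume that the following conditions hold for every $b$.
\begin{enumerate}
\item[(a)] The set of points $x$ with $H^b(M_x)\ne0$ has dimension at most $s-b$ (so it is empty if $b>s$).
\item[(b)] All $H^b(M_x)$ have coniveau $\ge k$.
\end{enumerate}
Then $M$ has weights $\ge 2k-s$.
\end{theo}

\begin{proof}
We use induction on $d=\dim X$, for all varieties at once; the empty variety is the base. The assumptions pass to closed subvarieties. In view of the triangle $j_!j^*M\to M\to i_*i^*M$, it suffices to find, in each $d$-dimensional component $Z$ of $X$, a non-empty open subset $j\colon S\to X$ such that $j_!j^*M$ has weights $\ge 2k-s$. We may shrink $S$ freely.

Apply Proposition \ref{pab}(\ref{a1}) to $M_z$ for a very general $z\in Z$, and spread the result by Lemma \ref{lspread}(\ref{s1}). Over a connected \'etale neighbourhood $S'$ of $z$, the motive $M$ becomes a successive extension of finitely many objects $A[w]$ of the following sort. First, $A$ is a retract of a sum of twists of the motive of $\mathcal C^l\to S'$, for a curve $\mathcal C$ as in Lemma \ref{lmodel}; we can use the same $\mathcal C$ and $l$ for all $A$. Second, the realization of $A[w]$ is $L[-b]$, where $L$ is a non-zero variation of weight $b+w$, one of whose fibres is a subquotient of $H^b(M_z)$. Thus $L$ has coniveau $\ge k$ and $b\le s-d$. It follows that
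\begin{equation}\label{ew}
w\ge 2k-b\ge 2k-s.
\end{equation}

Take $g\colon T\to Z$ and $\pi$ as in Lemma \ref{lmodel}. Shrinking $S$ and replacing $S'$ by a cover, we may assume that $S'=g^{-1}(S)$ and that $S'$ is finite \'etale over $S$. Denote by $j'$ and $i'$ the embeddings of $S'$ and of $T\setminus S'$ into $T$. Then $j_!j^*M$ is a retract of the direct image of $j'_!(M|_{S'})$ under the proper morphism $T\to X$. So it is enough to bound the weights of each $j'_!A[w]$.

By Proposition \ref{pic} and Remark \ref{ric}, after shrinking $S$ once more, $A$ extends to a pointwise abelian object $I\in DM(T)$ of weight $0$ with $I^H[w]\cong IC_T(L)[-b]$. Consider the distinguished triangle
\[i'_*i'^*I[w-1]\to j'_!A[w]\to I[w].\]
Its last term has weights $\ge 2k-s$ by (\ref{ew}). We check that the inductive assumption applies to $M'=i'^*I[w-1]$, which lives on a variety of dimension less than $d$.

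Condition (b) for $M'$ is Proposition \ref{phodge}(\ref{h1}). Next, $H^{b+a+1}(M'_x)$ is the stalk of $\HH^aIC_T(L)$ at $x$. It is zero for $a<0$. For $a\ge0$ it is non-zero only on a subset of $T\setminus S'$ of dimension at most
\[d-a-1\le s-(b+a+1).\]
For $a=0$ this is clear, and for $a>0$ it is the support condition for intersection complexes. So (a) holds for $M'$, and the first term of the triangle also has weights $\ge 2k-s$.
\end{proof}

\begin{rema}
For a quasi-finite $g\colon V\to X$, the motive $g_!\one_V$ satisfies the assumptions with $k=0$ and $s=\dim V$. In this case the conclusion is the rational form of the bound in \cite[Theorem 3.3.1(I.3)]{BL}. The theorem says that each unit of coniveau improves this bound by two.
\end{rema}

\section{Applications to negative $K$-groups and to cdh-motivic cohomology}\label{sk}

Throughout this section $X$ is a normal connected variety of dimension $n$, and $m\ge0$. In \S\ref{svan} we prove (V). In \S\ref{state} we treat (M) and (F). In \S\ref{skk} we pass from $KH$ to $K$.

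\subsection{The vanishing theorem for singularities of abelian type}\label{svan}

\begin{defi}\label{dtype}
A variety has singularities \emph{of abelian type} (resp. \emph{of Tate type}) if each of its points has an \'etale neighbourhood $U$ with the following property. There is a proper surjective morphism $\pi\colon Y\to U$ such that $Y$ has at most finite quotient singularities and $h(\pi^{-1}(x))$ is abelian (resp. Tate) for all $x\in U$.
\end{defi}

We do not require $\pi$ to be birational, or even generically finite.

\begin{lem}\label{lcone}
Let $X$ satisfy $D_m$, and let $U\to X$ be a connected \'etale neighbourhood as in Definition \ref{dtype}. Then $DM(U)$ contains a distinguished triangle
\begin{equation}\label{econe}
\one_U\to I\to C
\end{equation}
such that $I$ has weight $0$, the first arrow realizes to $\Q_U\to IC_U$, and $C$ is pointwise abelian (resp. pointwise Tate). Moreover, $C$ satisfies conditions (a) and (b) of Theorem \ref{tbound} for $s=n-1$ and $k=m+1$.
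\end{lem}

\begin{proof}
Over a dense open subset $\pi$ has a finite \'etale multisection, so $\one_U\to\pi_*\one_Y$ splits there. Apply Proposition \ref{pic} to the corresponding idempotent. We obtain a retract $I$ of $\pi_*\one_Y$ with $I^H\cong IC_U$, and the composite $\one_U\to I$ is generically invertible. Since $\Hom(\Q_U,IC_U)=\Q$, its realization is the canonical morphism, up to a non-zero scalar.

The stalks of $I$ are retracts of the motives $h(\pi^{-1}(x))$, so the stalks of $C$ are as stated. Condition (b) is Proposition \ref{phodge}(\ref{h2}). Since $U$ is normal, $\HH^0IC_U=\Q_U$. Hence $H^b(C_x)$ vanishes for $b\le0$, and it is the stalk of $\HH^bIC_U$ for $b>0$. The support condition for $IC_U$ now gives (a).
\end{proof}

\begin{theo}\label{tvan}
Let $X$ satisfy $D_m$ and have singularities of abelian type.
\begin{enumerate}
\item The motive $\one_X$ has weights $\ge\min(0,2m+2-n)$.
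\item $KH_{-i}(X)_\Q=0$ for all $i\ge\max(1,n-2m-1)$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{tbound}, the object $C$ in (\ref{econe}) has weights $\ge 2m+3-n$. Since $\one_U$ is an extension of $I$ by $C[-1]$, the first assertion holds for $U$. It then holds for $X$ by Proposition \ref{pw}(\ref{w3}). The second assertion follows by Proposition \ref{pw}(\ref{w5}).
\end{proof}

\subsection{Singularities of Tate type: motivic cohomology and the next $K$-group}\label{state}

\begin{theo}\label{ttate}
Let $X$ satisfy $D_m$ and have singularities of Tate type.
\begin{enumerate}
\item\label{t1} $H^k_{cdh}(X,\Q(j))=0$ whenever $k>2j$ and $\min(j,n-k+j)\le m$.
\item\label{t2} The realization gives a homomorphism
\[H^k_{cdh}(X,\Q(m+1))\to W_{2m+2}H^k(X,\Q)=\gr^W_{2m+2}H^k(X,\Q)\]
that is surjective for $k\ge 2m+3$ and bijective for $k\ge 2m+4$.
\item\label{t3} If $n\ge 2m+4$, then $KH_{2m+2-n}(X)_\Q\cong\gr^W_{2m+2}H^n(X,\Q)$. If $n=2m+3$, then the first of these groups surjects onto the second.
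\end{enumerate}
\end{theo}

\begin{proof}
We have the triangle (\ref{econe}) only locally, so we work with local cohomology. For a scheme-theoretic point $\eta$ with closure $i\colon Z\to X$, and for $M\in DM(X)$, put
\[H^k_\eta(M)=\varinjlim \Hom(\one_{Z^\circ},(i^!M)|_{Z^\circ}[k]),\]
where $Z^\circ$ runs through the dense open subsets of $Z$. Filtering by the dimension of supports, we obtain a finite tower for $\Hom(\one_X,M[*])$ whose factors are sums of the groups $H^*_\eta(M)$. If $u\colon U\to X$ is \'etale and $u(\eta')=\eta$, then the trace makes $H^k_\eta(M)$ a retract of $H^k_{\eta'}(u^*M)$. Both remarks also apply to morphism groups of complexes of Hodge modules and to their cohomology, compatibly with the realization. We record two facts about (\ref{econe}).

(i) $H^k_\eta(I(j))=0$ for $k>2j$, by Proposition \ref{pw}(\ref{w1},\ref{w2}). The same holds for the morphism groups of Hodge modules, since $I^H$ is pure of weight $0$.

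(ii) The motive $C$ can be obtained by extensions and retracts from objects
\begin{equation}\label{epiece}
g_!\one_V(-p)[-b],\qquad p\ge m+1,\quad b+\dim V\le n-1,
\end{equation}
where $g\colon V\to U$ is quasi-finite. Indeed, let $z$ be a very general point of an irreducible subvariety $Z\subset U$. By Proposition \ref{pab}(\ref{a1}) and Lemma \ref{lcone}, the stalk $C_z$ is a successive extension of objects $\one(-p)[-b]$ with $p\ge m+1$ and $b+\dim Z\le n-1$. This tower spreads to a finite \'etale cover $V$ of a dense open subset of $Z$, and we conclude by noetherian induction.

\ref{t1}. Recall that $H^k_{cdh}(W,\Q(j))=0$ if $j<0$ or $k>j+\dim W$. This holds for every localization $W$ of a variety, with $\dim W$ its Krull dimension; see \cite{EM}. We deduce that
\begin{equation}\label{esw}
H^k_\eta(g_!\one_V(j))=0\quad\text{if } j<0 \text{ or } k>j+\dim V.
\end{equation}
If $g$ is finite, apply the recalled vanishing to the semilocal scheme $V\times_U\operatorname{Spec}\mathcal O_{U,\eta}$ and to the complement of its closed points, whose dimension is smaller. In general, embed $V$ as a dense open subset into a finite $U$-scheme $\overline V$, and apply the finite case to $\overline V$ and $\overline V\setminus V$.

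Let $k>2j$. By (i), the group $H^k_\eta(\one_U(j))$ is a quotient of $H_\eta^{k-1}(C(j))$. If the latter is non-zero, then (ii) and (\ref{esw}) give an object (\ref{epiece}) with
\[j-p\ge0\quad\text{and}\quad k-1-b\le j-p+\dim V.\]
These inequalities imply $j\ge m+1$ and $n-k+j\ge m+1$. So in the stated range all the local groups vanish, and hence so does the global one.

\ref{t2}. For any variety $W$ and any $a\le0$, the realization
\[\Hom(\one_W,\one_W(a)[k])\to\Hom(\Q_W,\Q_W(a)[k])\]
is bijective. For a smooth connected $W$ both sides equal $\Q$ if $a=k=0$, and vanish otherwise. On the right we use that $H^k(W,\Q)$ has weights $\ge k$, and that $\operatorname{Ext}^1(\Q,H)=0$ in the category of polarizable mixed Hodge structures if $H$ has weights $\ge0$. The general case follows by resolution of singularities and the triangles for abstract blow-ups.

By (ii), the realization is therefore bijective on all $H^*_\eta(C(m+1))$. Together with (i), this shows that it is surjective on $H^k_\eta(\one_U(m+1))$ for $k\ge 2m+3$ and bijective for $k\ge 2m+4$. This pair of properties passes to retracts, sums, and extensions. So it holds for
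\[H^k_{cdh}(X,\Q(m+1))\to \Hom(\Q_X,\Q_X(m+1)[k]).\]

It remains to compute the target for $k\ge 2m+3$. Let $K$ be the cone of $\Q_X\to IC_X$. The cohomology of pairs of varieties has coniveau $\ge0$. So by (ii) the local cohomology of $K$ at every $\eta$ has coniveau $\ge m+1$, and thus so does $H^*(X,K)$. Also, $H^b(X,IC_X)$ has weights $\ge b$. Consequently $H^{k-1}(X,\Q)$ and $H^k(X,\Q)$ have weights $\ge 2m+2$, and $W_{2m+2}H^k(X,\Q)$ is of type $(m+1,m+1)$. It follows that $\operatorname{Ext}^1(\Q(-m-1),H^{k-1}(X,\Q))=0$, and the target is
\[\Hom(\Q(-m-1),H^k(X,\Q))=W_{2m+2}H^k(X,\Q).\]

\ref{t3}. Put $i=n-2m-2>0$. By assertion \ref{t1}, the group $H^{2j+i}_{cdh}(X,\Q(j))$ vanishes unless $j\ge m+1$ and $2m+2-j\ge m+1$. Hence $KH_{-i}(X)_\Q=H^n_{cdh}(X,\Q(m+1))$, and we apply assertion \ref{t2}.
\end{proof}

\begin{rema}\label{rlim}
\begin{enumerate}
\item The case $n=2m+3$ of (F) has a global content. Let $X$ be projective with only ordinary double points, and let $Y$ be their blow-up, with exceptional divisor $E$. The two groups in (F) are then the cokernels of the maps from $CH^{m+1}(Y)_\Q$ and from $H^{2m+2}(Y,\Q)$ to $H^{2m+2}(E,\Q)$. Their equality would follow from the Hodge conjecture for $Y$. We do not know how to prove it for $m>0$.
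\item The proof of Theorem \ref{tvan} uses only the properties (N) and (S) of $\Ab$, along with Lemma \ref{lmodel}. If $\Ab$ is replaced by the category of all Chow motives, the role of this lemma is played by resolution of singularities. So Kimura's finiteness conjecture and the standard conjectures together imply (V) for all varieties.
\end{enumerate}
\end{rema}

\subsection{Passing to ordinary $K$-theory}\label{skk}

The principle that higher Du Bois conditions give $K$-regularity is due to Shen \cite{She}, and it is used for the same purpose in \cite{BPS}. We include a proof of the form that we need.

\begin{pr}\label{pk}
Let $X$ be pre-$m$-Du Bois, with singular locus of dimension $s$. Then $K_{-i}(X)\to KH_{-i}(X)$ is bijective for $i\ge\max(1,s,n-2m-2)$.
\end{pr}

\begin{proof}
Let $\Gamma_p$ be the cone of $L\Omega^p_{X/\CC}\to\DB^p_X$, where $L\Omega^p$ is the $p$th derived exterior power of the cotangent complex. We claim that it suffices to prove
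\begin{equation}\label{egam}
H^t(X,\Gamma_p)=0\quad\text{for all } p\ge0 \text{ and } t\ge p+i.
\end{equation}
Write $\mathcal F_E$ for the fibre of the map from a theory $E$ to its cdh-sheafification. By \cite[Theorem 1.6]{CHW} we have $\mathcal F_K\simeq\mathcal F_{HC}[1]$, where cyclic homology is taken over $\Q$. The cdh-sheafification of $K$ is $KH$, and $\mathcal F_{HC}$ is at least as connective as $\mathcal F_{HH}$. By the Hodge decomposition and the transitivity filtration, $\mathcal F_{HH}(X)$ is built from the complexes $\Omega^a_{\CC/\Q}\otimes_\CC R\Gamma(X,\Gamma_p)[p+a-1]$ with $a,p\ge0$. So (\ref{egam}) implies that $\pi_r\mathcal F_K(X)=0$ for $r\le -i$, as required.

Next we show that
\begin{equation}\label{esupp}
\dim\operatorname{Supp}\HH^q\DB_X^p\le n-m-2-q\quad\text{for } q\ge1.
\end{equation}
Suppose that this support is non-empty of dimension $a$, and cut a suitable affine open subset by $a$ general hyperplanes. By the results of \cite{SVV} on general hyperplane sections, we obtain a pre-$m$-Du Bois variety $X'$ of dimension $c=n-a$ with $\HH^q\DB^{p'}_{X'}\ne0$ for some $p'$. Then $p'\ge m+1$, and $p'+q\le c$ by Steenbrink's vanishing theorem.

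As observed in \cite{PSV}, the case $p'=m+1$, $q=c-m-1$ is impossible. Indeed, consider the spectral sequence from the sheaves $\HH^q\DB^p_{X'}$ to the cohomology sheaves of the constant sheaf $\CC$, in the analytic topology. The differentials entering this position vanish by the pre-$m$-Du Bois condition. Those leaving it vanish by Steenbrink's theorem, and the limit is zero in degree $c$. Thus $q\le c-m-2$, which is (\ref{esupp}).

Finally, $\Gamma_0=0$, since $X$ is normal and pre-$0$-Du Bois. Let $p\ge1$. The sheaves $\HH^q\Gamma_p$ with $q\le0$ are supported on the singular locus, so they contribute to degrees $t\le s<p+i$ only. Those with $q\ge1$ vanish for $p\le m$. For $p\ge m+1$ they contribute to degrees $t\le n-m-2<p+i$ only, by (\ref{esupp}).
\end{proof}

Combining this with Theorems \ref{tvan} and \ref{ttate}, we obtain the following cases of Conjecture E of \cite{BPS}.

\begin{coro}\label{ck}
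Let $X$ be pre-$m$-rational, with singular locus of dimension $s$.
\begin{enumerate}
\item If $X$ has singularities of abelian type, then $K_{-i}(X)_\Q=0$ for all $i\ge\max(1,s,n-2m-1)$.
\item If $X$ has singularities of Tate type and $n-2m-2\ge\max(2,s)$, then
\[K_{2m+2-n}(X)_\Q\cong\gr^W_{2m+2}H^n(X,\Q).\]
\end{enumerate}
\end{coro}

\section{Singularities to which the results apply}\label{sex}

In \S\ref{sred} we consider quotients by reductive groups. In \S\ref{soth} we treat symplectic resolutions and some further classes.

\subsection{Reductive quotient singularities}\label{sred}

A variety has \emph{reductive quotient singularities} if it is \'etale locally isomorphic to quotients $V\git G$, where $V$ is a representation of a reductive group $G$. By \cite{Lun} and \cite{AHR}, this includes GIT quotients of smooth varieties and, more generally, varieties that are good moduli spaces of smooth stacks with affine diagonal.

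\begin{lem}\label{lcontr}
Let $\mathbb G_m$ act on an affine variety $U$, contracting it to a point $x$. Let $\pi\colon Y\to U$ be proper and equivariant. Assume that $Y$ has finite quotient singularities and that $CH^*(Y)_\Q$ is finite-dimensional. Then $h(\pi^{-1}(x))$ is Tate.
\end{lem}

\begin{proof}
Springer's contraction lemma, applied to $\pi_*\one_Y$, gives $h(Y)\cong h(\pi^{-1}(x))$; see \cite{SW} for its motivic version. The left side has weights $\ge0$ by Proposition \ref{pw}(\ref{w4}). The right side has weights $\le0$, since the fibre is proper. So this object is a Chow motive. By Proposition \ref{pw}(\ref{w4}) its total Chow group is $CH^*(Y)_\Q$. A Chow motive over $\CC$ with finite-dimensional total Chow group is a sum of twists of $\one$ \cite{K09,Via}.
\end{proof}

\begin{pr}\label{pred}
Reductive quotient singularities are of Tate type.
\end{pr}

\begin{proof}
We may assume that $G$ is connected, because $V\git G^0\to V\git G$ is finite and surjective. We remove the strictly semistable points by the familiar device of adding a flag variety with a generic linearization.

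Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Choose also a representation $W$ containing a vector $w$ with closed orbit and trivial stabilizer. Put $Z=\mathbb P(W\oplus\CC)\times G/B$. We polarize $Z$ by $\mathcal O(1)\boxtimes L_\lambda$, where $\lambda$ is a small rational character of $T$ with $L_\lambda$ ample. The point $[w:1]$ is stable, so $\{[w:1]\}\times G/B$ is semistable for small $\lambda$. Hence the projective morphism
\[\pi\colon Y=(V\times Z)^{ss}\git G\to V\git G\]
is surjective.

Only finitely many non-trivial tori $T'$ occur as identity components of $T$-stabilizers on $V\times\mathbb P(W\oplus\CC)$. We take $\lambda$ such that $\lambda|_{T'}\ne\pm\chi|_{T'}$ for all these $T'$ and all weights $\chi$ of $W\oplus\CC$. Consider a semistable point with closed orbit. Its stabilizer is reductive and lies in a conjugate of $B$. After a translation, the last coordinate of the point is the base point of $G/B$, and the identity component of the stabilizer is a subtorus of $T$. This torus acts trivially on the fibre of the polarization, so it is trivial by the choice of $\lambda$. Thus all semistable points are stable, and $Y$ has finite quotient singularities.

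Let $x\in V\git G$ correspond to a closed orbit with stabilizer $H$ and slice representation $N$. By Luna's slice theorem, $\pi$ is \'etale locally near $x$ isomorphic to $Y_H=(N\times Z)^{ss}\git H\to N\git H$ near $0$. The scaling of $N$ acts on this morphism and contracts its base. In particular, all points of $(N\times Z)^{ss}$ are stable. By \cite{EG}, the group $CH^j(Y_H)_\Q$ is a quotient of $CH^j_H(N\times Z)_\Q=CH^j_H(Z)_\Q$. The latter embeds into the corresponding group for a maximal torus of $H$. That group is finite-dimensional, being a Chow group of a Zariski locally trivial $Z$-bundle over a product of projective spaces. Lemma \ref{lcontr} now shows that $h(\pi^{-1}(x))$ is Tate.
\end{proof}

\subsection{Symplectic resolutions and further examples}\label{soth}

\begin{pr}\label{poth}
I. The following varieties have singularities of Tate type.
\begin{enumerate}
\item Varieties that \'etale locally have a projective resolution carrying a tilting generator. These include all normal varieties that have a projective symplectic resolution.
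\item Spherical varieties and Schubert varieties.
\end{enumerate}
II. The following varieties have singularities of abelian type.
\begin{enumerate}
\item Varieties of klt type that have a projective resolution with fibres of dimension at most $2$.
\item The hypersurfaces $x_0^{a_0}+\dots+x_n^{a_n}=0$ in $\CC^{n+1}$.
\end{enumerate}
\end{pr}

\begin{proof}
I.1. The second sentence follows from the first by \cite[Theorem 1.4]{Kal}. In ibid. the tilting generator is used to show that the cohomology of the fibres is algebraic; we need a motivic form of this fact.

Let $\pi\colon Y\to U$ be a resolution of an affine variety, with a tilting generator whose endomorphism algebra is $\Lambda$. Let $F=\pi^{-1}(x)$. For any smooth affine variety $S$ we have an $\mathcal O(U)$-linear equivalence
\[D^b(Coh(Y\times S))\cong D^b(\text{mod-}\Lambda\otimes\mathcal O(S)).\]
Consider the objects supported over $x$, and apply d\'evissage on both sides. The semisimple quotient of $\Lambda/\mathfrak m_x\Lambda$ is a product of matrix algebras over $\CC$. So we find that $G_0(F)$ is free of finite rank, and that $G_0(F)\otimes K_*(S)\to G_*(F\times S)$ is bijective.

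By the Riemann--Roch isomorphism of \cite{Blo}, the map
\[CH_*(F)_\Q\otimes CH_*(S,\bullet)_\Q\to CH_*(F\times S,\bullet)_\Q\]
is then bijective as well. A homogeneous basis of $CH_*(F)_\Q$ defines a morphism from a sum of twists of $\one$ to $\DD h(F)$. We have just shown that it induces bijections on morphisms from all the shifts and twists of the homological motives of smooth affine varieties. These generate $DM(\CC)$, so the morphism is invertible.

I.2. The fibres of Bott--Samelson resolutions of Schubert varieties are paved by affine spaces \cite{Gau}.

An equivariant resolution of a spherical variety is spherical, so it has finitely many orbits. Hence its fibres are finite unions of homogeneous spaces $H/H'$ of linear algebraic groups. By duality and localization it suffices to show that $h(H/H')$ is Tate. Let $T'\subset B'$ and $T\subset B$ be maximal tori and Borel subgroups of $H'$ and of $H$, with $T'\subset T$. The morphism $H/B'\to H/H'$ is smooth and projective, so $h(H/H')$ is a retract of $h(H/B')\cong h(H/T')$. Finally, $H/T'$ is a torus torsor over $H/T$, and $h(H/T)\cong h(H/B)$ is Tate.

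II.1. The fibres are rationally chain connected by \cite[Corollary 1.5]{HM}. So their two-dimensional components are birationally ruled, and their motives are built from twists of motives of curves.

II.2. The weighted blow-up of the origin has finite quotient singularities. Its exceptional divisor is a finite quotient of a Fermat hypersurface, and the motive of the latter is abelian by the inductive construction of \cite{SK}.
\end{proof}

\begin{rema}
The conditions of Definition \ref{dtype} are \'etale local, and they are preserved by products and by pullback along smooth morphisms. So the results of \S\ref{sk} apply to every normal variety that is locally modelled on products of the examples in Propositions \ref{pred} and \ref{poth}, whatever its global geometry may be.
\end{rema}

\begin{thebibliography}{CHSW08}

\bibitem[AHR20]{AHR} J. Alper, J. Hall, D. Rydh, A Luna \'etale slice theorem for algebraic stacks, Ann. of Math. 191 (2020).

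\bibitem[Blo86]{Blo} S. Bloch, Algebraic cycles and higher $K$-theory, Adv. Math. 61 (1986).

\bibitem[Bon10]{B10} M. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. $K$-Theory 6 (2010).

\bibitem[Bon14]{B14} M. Bondarko, Weights for relative motives: relation with mixed complexes of sheaves, Int. Math. Res. Not. (2014).

\bibitem[BL16]{BL} M. Bondarko, A. Luzgarev, On relative $K$-motives, weights for them, and negative $K$-groups, preprint, 2016.

\bibitem[BPS26]{BPS} A. Burke, M. Popa, W. Shen, Negative $K$-theory and Hodge theory, arXiv:2607.12672.

\bibitem[dCM04]{dCM} M. de Cataldo, L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004).

\bibitem[Cis13]{Cis} D.-C. Cisinski, Descente par \'eclatements en $K$-th\'eorie invariante par homotopie, Ann. of Math. 177 (2013).

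\bibitem[CD15]{CD15} D.-C. Cisinski, F. D\'eglise, Integral mixed motives in equal characteristic, Doc. Math., extra volume (2015).

\bibitem[CD19]{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem[CH00]{CH} A. Corti, M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000).

\bibitem[CHSW08]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel, Cyclic homology, cdh-cohomology and negative $K$-theory, Ann. of Math. 167 (2008).

\bibitem[CHW08]{CHW} G. Corti\~nas, C. Haesemeyer, C. Weibel, $K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst, J. Amer. Math. Soc. 21 (2008).

\bibitem[DOR]{DOR} B. Dirks, S. Olano, D. Raychaudhury, A Hodge theoretic generalization of $\Q$-homology manifolds, preprint.

\bibitem[EG98]{EG} D. Edidin, W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998).

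\bibitem[EM]{EM} E. Elmanto, M. Morrow, Motivic cohomology of equicharacteristic schemes, arXiv:2309.08463.

\bibitem[Gau01]{Gau} S. Gaussent, The fibre of the Bott--Samelson resolution, Indag. Math. 12 (2001).

\bibitem[HM07]{HM} C. Hacon, J. McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. 138 (2007).

\bibitem[H\'eb11]{Heb} D. H\'ebert, Structure de poids \`a la Bondarko sur les motifs de Beilinson, Compos. Math. 147 (2011).

\bibitem[Jan92]{Jan} U. Jannsen, Motives, numerical equivalence, and semi-simplicity, Invent. Math. 107 (1992).

\bibitem[dJ96]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996).

\bibitem[Kal08]{Kal} D. Kaledin, Derived equivalences by quantization, Geom. Funct. Anal. 17 (2008).

\bibitem[Kim05]{K05} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).

\bibitem[Kim09]{K09} S.-I. Kimura, Surjectivity of the cycle map for Chow motives, Fields Inst. Commun. 56 (2009).

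\bibitem[Kle68]{Kle} S. Kleiman, Algebraic cycles and the Weil conjectures, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Lun73]{Lun} D. Luna, Slices \'etales, M\'em. Soc. Math. France 33 (1973).

\bibitem[Niz06]{Niz} W. Nizio{\l}, Toric singularities: log-blow-ups and global resolutions, J. Algebraic Geom. 15 (2006).

\bibitem[PP]{PP} S. G. Park, M. Popa, Hodge symmetry and Lefschetz theorems for singular varieties, preprint.

\bibitem[PSV]{PSV} M. Popa, W. Shen, A. D. Vo, Injectivity and vanishing for the Du Bois complexes of isolated singularities, preprint.

\bibitem[Sai90]{Sai} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

\bibitem[She]{She} W. Shen, On higher Du Bois singularities and $K$-regularity, preprint.

\bibitem[SVV]{SVV} W. Shen, S. Venkatesh, A. D. Vo, On $k$-Du Bois and $k$-rational singularities, preprint.

\bibitem[SK79]{SK} T. Shioda, T. Katsura, On Fermat varieties, T\^ohoku Math. J. 31 (1979).

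\bibitem[SW18]{SW} W. Soergel, M. Wendt, Perverse motives and graded derived category $\mathcal O$, J. Inst. Math. Jussieu 17 (2018).

\bibitem[Tub25]{Tub} S. Tubach, On the Nori and Hodge realisations of Voevodsky motives, Compos. Math. 161 (2025).

\bibitem[Via10]{Via} C. Vial, Pure motives with representable Chow groups, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem[Wil17]{W17} J. Wildeshaus, Intermediate extension of Chow motives of Abelian type, Adv. Math. 305 (2017).

\bibitem[Wil18]{W18} J. Wildeshaus, Weights and conservativity, Algebr. Geom. 5 (2018).

\end{thebibliography}

\end{document}
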